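\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gg}{\mathfrak g}
\newcommand{\Aa}{\mathfrak a}
\newcommand{\Hh}{\mathfrak h}
\newcommand{\J}{\mathcal J}
\newcommand{\Cc}{\mathcal C}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\im}{\operatorname{im}}

\title{\bf A short proof of the reduction theorem\\ for Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bursztyn--Cavalcanti--Gualtieri theorem on
the reduction of exact Courant algebroids by extended actions, assuming
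neither isotropy nor a moment map. After pulling back to the leaf along
which one reduces, both the smoothness of the quotient and the descent of
the bracket follow from one identity, analogous to Noether's theorem. We
also derive the reduction of Dirac, generalized complex and generalized
K\"ahler structures.
\end{abstract}

\tableofcontents

\section{Introduction}

To reduce a geometric structure by a symmetry, one selects the objects
compatible with the symmetry and then discards those which have become
null. In Hamiltonian reduction~\cite{MW} this process is governed by
Noether's theorem: a function is invariant exactly when its flow conserves
the moment map. For an exact Courant algebroid $E$ with anchor $\pi$, the
corresponding construction is due to Bursztyn, Cavalcanti and
Gualtieri~\cite[Theorem~3.3]{BCG}. A group $G$ acts on $E$, the action is
generated by sections spanning a distribution $K\subset E$, and one
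chooses a leaf $P$ of $\pi(K+K^\perp)$. Under regularity assumptions along
$P$, their theorem makes
\[
E_{red}=\left.\frac{K^\perp|_P}{(K\cap K^\perp)|_P}\right/G
\]
into a Courant algebroid over $P/G$ and decides when it is exact. Their
other reduction procedures all rest on this result.

In this paper we reprove the theorem with the same hypotheses and
conclusions, including the fact that $K\cap K^\perp$ has constant rank
along $P$. The original proof has two separate parts. The rank is
controlled by integrating a second distribution, $\pi(K^\perp)$, and
presenting $P$ as the $G$-orbit of one of its leaves. The bracket is then
defined by extending sections off $P$, computing its dependence on the
extensions, and expanding null sections in terms of the generators.

Our argument uses no second foliation, no comparison of extensions and no
expansion in generators. We first pull $E$ back to $P$, which amounts to
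restricting differential forms. There, if $u$ is an invariant section of
$K^\perp$ and $k$ is a generator, the equation $[k,u]=0$ may be read
backwards, as in Noether's theorem:
\[
[u,k]=0.
\]
So $[u,\cdot]$ is an infinitesimal isometry fixing every generator. It
therefore preserves $K^\perp$ and $K\cap K^\perp$, which is why the bracket
descends. It also conserves the pairings of the generators, while the
vector fields $\pi(u)$ cover all vector fields on $P/G$, which is why the
rank is constant.

Several ingredients come from earlier work. The closest precedent is
\v{S}evera's reduction for trivially extended actions, which dates from his
letters of 1998--99; see~\cite[Section~4]{Sev}, and also~\cite{BH}
and~\cite[Section~4.3]{Vys}. He too takes invariant sections of $K^\perp$
modulo null ones, but in his setting $P$ is the whole manifold and the
generators have constant pairings. The pullback of exact Courant algebroids
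appears in~\cite[Lemma~3.7]{BCG}, where it is applied, after the theorem
has been proved, to a leaf of the second foliation; see also~\cite{Cav}.
The conserved quantities we use are those of~\cite[Lemma~3.2]{BCG}, and
the identity $[u,k]=0$ occurs, modulo conormal terms, in the computations
of~\cite{BCG,Zam}. The use of the pairing to show that null sections form
an ideal is taken from Li-Bland and
Meinrenken~\cite[Proposition~2.1]{LM}. Our contribution is to pull back to
$P$ itself, where the identity holds exactly, and to draw the constant
rank from it together with the bracket. The general theorem then costs only
a few lines more than the trivially extended case.

Section~\ref{two} fixes the definitions, and Section~\ref{three} contains
the whole proof, followed by three examples. In Sections~\ref{four},
\ref{five} and~\ref{six} we show that the reduction of Dirac, generalized
complex and generalized K\"ahler structures can also be carried out
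without the second foliation. No result of~\cite{BCG} is assumed.

Courant reduction has since been developed for foliations by
Zambon~\cite{Zam}, through graded symplectic geometry by Bursztyn,
Cattaneo, Mehta and Zambon~\cite{BCMZ}, and homologically by Bursztyn and
Carvalho~\cite{BC}. These works go further in other directions, but they
take $K$ to be isotropic along the submanifold. The original proof is the
only earlier one we know that covers the full statement.

\section{Courant algebroids and their symmetries}\label{two}

In this section we collect the definitions, with the conventions
of~\cite{BCG}.

\subsection{Courant algebroids}

A \emph{Courant algebroid}~\cite{LWX} consists of a vector bundle $E\to M$,
a nondegenerate symmetric pairing on its fibres, a bundle map
$\pi:E\to TM$ and an $\RR$-bilinear bracket on $\Gamma(E)$, subject to the
following rules for sections $e_i$ and functions $f$:
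\begin{itemize}
\item[C1)] $[e_1,[e_2,e_3]]=[[e_1,e_2],e_3]+[e_2,[e_1,e_3]]$,
\item[C2)] $\pi[e_1,e_2]=[\pi(e_1),\pi(e_2)]$,
\item[C3)] $[e_1,fe_2]=f[e_1,e_2]+(\pi(e_1)f)e_2$,
\item[C4)] $\pi(e_1)\IP{e_2,e_3}=\IP{[e_1,e_2],e_3}+\IP{e_2,[e_1,e_3]}$,
\item[C5)] $\IP{[e_1,e_2]+[e_2,e_1],e_3}=\pi(e_3)\IP{e_1,e_2}$.
\end{itemize}
We have written the last axiom in polarized form. It shows that
\emph{orthogonal sections anticommute}.

Define $\pi^*:T^*M\to E$ by $\IP{\pi^*\xi,e}=\xi(\pi(e))$. One calls $E$
\emph{exact} when $\pi$ is onto and $\ker\pi=\im\pi^*$. By \v{S}evera's
classification~\cite[Section~2]{Sev}, the exact Courant algebroids are, up
to isomorphism, the bundles $TM\oplus T^*M$ with the projection as anchor
and
\begin{equation}\label{eq:H}
\begin{split}
\IP{X+\xi,Y+\eta}&=\tfrac12(\eta(X)+\xi(Y)),\\
[X+\xi,Y+\eta]&=[X,Y]+\mathcal L_X\eta-i_Yd\xi+i_Yi_XH,
\end{split}
\end{equation}
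where $H$ is any closed 3-form. From now on $E$ is exact and written in
this form.

\subsection{Extended actions}

Let $G$ be a connected Lie group acting on $M$, and let
$\psi:\Gg\to\Gamma(TM)$ be the infinitesimal action. An \emph{exact Courant
algebra} over $\Gg$ is a vector space $\Aa$ with a bilinear bracket
satisfying C1), together with a surjective homomorphism $\tau:\Aa\to\Gg$
whose kernel $\Hh$ is abelian.

\begin{definition}[\cite{BCG}]
An \emph{extended action} of $G$ on $E$ is a linear, bracket-preserving map
$\rho:\Aa\to\Gamma(E)$ with $\pi\circ\rho=\psi\circ\tau$, such that the
operators $[\rho(a),\cdot]$ depend only on $\tau(a)$ and integrate to an
action of $G$ on the vector bundle $E$. We call the sections $\rho(a)$ the
\emph{generators}.
\end{definition}

By C1), C2) and C4), the group preserves the bracket, the anchor and the
pairing. Because $G$ is connected, a section is invariant precisely when
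the operators $[\rho(a),\cdot]$ annihilate it, and a subbundle is invariant
precisely when they preserve its space of sections.

\section{Reduction of Courant algebroids}\label{three}

Given an extended action, let $K\subset E$ be the distribution spanned by
the generators, so that $\pi(K)$ is tangent to the orbits, and put
\[
R=K\cap K^\perp .
\]
This is the null space of the pairing both on $K$ and on $K^\perp$. By a
\emph{leaf} we mean a connected, $G$-invariant, immersed submanifold
$\iota:P\to M$ with
\begin{equation}\label{eq:leaf}
TP=\pi(K+K^\perp)|_P .
\end{equation}
It need not be maximal.

\subsection{Reduction procedure}

We begin by arranging that the leaf is the whole manifold. Let
$E_P=TP\oplus T^*P$ be the exact Courant algebroid defined by $\iota^*H$.
The restriction map
\[
\pi^{-1}(TP)\longrightarrow E_P,\qquad
e=X+\xi\longmapsto \hat e=X+\iota^*\xi,
\]
is onto, has kernel $\Ann(TP)=\pi^{-1}(TP)^\perp$, and preserves anchors
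and pairings. Every operation in~\eqref{eq:H} commutes with restriction, so
\begin{equation}\label{eq:nat}
\widehat{[e_1,e_2]}=[\hat e_1,\hat e_2]
\end{equation}
for local sections of $E$ whose anchors are tangent to $P$. This is local
on $P$, so it makes no difference whether $P$ is embedded.

\begin{lemma}\label{pullback}
For any leaf $P$, the sections $\widehat{\rho(a)}$ generate an extended
action of $G$ on $E_P$. Along $P$ we have $\Ann(TP)\subset R$, and the
distributions $K,K^\perp,R$ of the new action are the quotients of the
original ones by $\Ann(TP)$.
\end{lemma}

\begin{proof}
The group preserves $\pi^{-1}(TP)$ and its orthogonal, so it acts on their
quotient $E_P$. By~\eqref{eq:nat}, the map $a\mapsto\widehat{\rho(a)}$
preserves brackets and generates this action. By~\eqref{eq:leaf} we have
$K+K^\perp\subset\pi^{-1}(TP)$, and taking orthogonals gives
$\Ann(TP)\subset R$. The last claim follows since restriction is onto and
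preserves the pairing.
\end{proof}

We can now prove the reduction theorem. The statement
combines~\cite[Lemma~3.2 and Theorem~3.3]{BCG}.

\begin{theo}[Bursztyn--Cavalcanti--Gualtieri]\label{main}
Let $P$ be a leaf for an extended action $\rho$ of $G$ on an exact Courant
algebroid $E$. Suppose that the action on $P$ is free and proper, and that
the rank of $\rho(\Hh)$ is constant along $P$. Then:
\begin{itemize}
\item[i)] $K$, $K^\perp$ and $R$ are invariant vector bundles over $P$, so
that $E_{red}=(K^\perp/R)|_P/G$ is a vector bundle over $M_{red}=P/G$.
\item[ii)] With the induced pairing, anchor and bracket, $E_{red}$ is a
Courant algebroid, and its anchor is surjective. The bracket is induced in
the following sense: if local sections $e_1,e_2$ of $E$ restrict on $P$ to
invariant sections of $K^\perp$, then $[e_1,e_2]|_P$ lies in $K^\perp$ and
represents the bracket of their classes.
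\item[iii)] $E_{red}$ is exact if and only if
\begin{equation}\label{eq:ex}
\pi(K)\cap\pi(K^\perp)=\pi(K\cap K^\perp)\quad\text{along }P.
\end{equation}
In particular, it is exact when $K$ is isotropic along $P$.
\end{itemize}
\end{theo}

\begin{proof}
Freeness gives $K\cap T^*M=\rho(\Hh)$ along $P$, so $K|_P$ has constant
rank $\dim G+\operatorname{rank}\rho(\Hh)$. By Lemma~\ref{pullback}
and~\eqref{eq:nat}, the assertions for $E$ follow from those for $E_P$. We
may therefore assume that $M=P$ and that $K$ is a subbundle. It is
invariant since $[\rho(a),\rho(b)]=\rho([a,b])$, and hence so are $K^\perp$
and $R$.

Let $\Cc=\Gamma(K^\perp)^G$, the space of sections of the vector bundle
$K^\perp/G$. Its elements span each fibre of $K^\perp$.
By~\eqref{eq:leaf} the anchor maps $K^\perp/G$ onto $TM_{red}$, so every
vector field on $M_{red}$ is covered by $\pi(u)$ for some $u\in\Cc$. If
$u\in\Cc$ and $k$ is a generator, then $[k,u]=0$ and $\IP{k,u}=0$. Since
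orthogonal sections anticommute,
\begin{equation}\label{eq:noether}
[u,k]=0.
\end{equation}
We now apply C4) three times, always with $e_1=u\in\Cc$.

\smallskip
\emph{(a) $\Cc$ is closed under the bracket.} For $v\in\Cc$ the section
$[u,v]$ is invariant, and for every generator $k$,
\[
\IP{[u,v],k}=\pi(u)\IP{v,k}-\IP{v,[u,k]}=0.
\]

\emph{(b) $R$ has constant rank.} For generators $k,k'$,
\[
\pi(u)\IP{k,k'}=\IP{[u,k],k'}+\IP{k,[u,k']}=0.
\]
So the bilinear form $\IP{\rho(\cdot),\rho(\cdot)}_p$ on $\Aa$ does not
change as $p$ follows $\pi(u)$. Its rank is $\dim K_p-\dim R_p$. Thus
$\dim R_p$, viewed as a function on $M_{red}$, is constant along the
integral curves of every vector field. As $M_{red}$ is connected, it is
constant. Hence $R=\ker(K\to K^*)$ is a subbundle, which proves i).

\smallskip
\emph{(c) $\Gamma(R)^G$ is a two-sided ideal in $\Cc$.} For
$r\in\Gamma(R)^G$ and $v\in\Cc$, step (a) gives
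\[
\IP{[u,r],v}=\pi(u)\IP{r,v}-\IP{r,[u,v]}=0.
\]
So $[u,r]\in\Cc$ is orthogonal to $K^\perp$ and lies in $\Gamma(R)^G$. The
same holds for $[r,u]=-[u,r]$.

\smallskip
The bracket therefore descends to $\Gamma(E_{red})=\Cc/\Gamma(R)^G$. The
pairing descends to a nondegenerate one, and since $\pi(R)\subset\pi(K)$
the anchor descends to a surjection $\pi_{red}:E_{red}\to TM_{red}$. The
axioms C1)--C5) for $E_{red}$ are those of $E$, applied to elements of
$\Cc$ and invariant functions. This proves ii).

For iii), work in one fibre. The kernel of $\pi_{red}$ is represented by
$K^\perp\cap\pi^{-1}(\pi(K))$, and the image of $\pi_{red}^*$ by
$\pi^*\Ann(\pi(K))=K^\perp\cap\ker\pi$. Hence $\pi$ induces an isomorphism
\[
\frac{\ker\pi_{red}}{\im\pi_{red}^*}
=\frac{K^\perp\cap\pi^{-1}(\pi(K))}{(K^\perp\cap\ker\pi)+R}
\;\cong\;\frac{\pi(K)\cap\pi(K^\perp)}{\pi(R)},
\]
and exactness is equivalent to~\eqref{eq:ex}. If $K\subset K^\perp$, both
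sides of~\eqref{eq:ex} equal $\pi(K)$.
\end{proof}

\subsection{Examples}

In the following examples $H=0$. The first shows that the pairings of the
generators may vary along the leaf, and explains the comparison with
Noether's theorem.

\begin{example}
A free and proper Hamiltonian action with moment map $\mu:M\to\Gg^*$
defines, as in~\cite{BCG}, the extended action $\rho(g,h)=\psi(g)+d\mu_h$
of $\Gg\oplus\Gg$ with bracket $[(g,h),(g',h')]=([g,g'],[g,h'])$. Here
$\pi(K^\perp)=\ker d\mu$, and the components of $\mu^{-1}(\mathcal O)$, for
$\mathcal O$ a coadjoint orbit, are leaves. We have
\[
2\IP{\rho(g,h),\rho(g',h')}=\mu_{[g,h']}+\mu_{[g',h]},
\]
which varies along the leaf when, for instance, $G=SU(2)$ and
$\mathcal O\neq\{0\}$. The Hamiltonian vector field of an invariant
function is an invariant section of $K^\perp$, and step (b) says that it
conserves these components of $\mu$.
\end{example}

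The second shows what is gained by pulling back first.

\begin{example}
On $\RR^3$ take the commuting generators $\partial_x$ and $dz$, with leaf
$P=\{z=0\}$. The sections $e_1=xz\,dy$ and $e_2=\partial_y$ restrict to
invariant sections of $K^\perp$, and $e_1|_P=0$. Yet
$[e_1,e_2]|_P=x\,dz$ is neither zero nor invariant. This term is conormal,
and so it vanishes in $E_P$.
\end{example}

The rank hypothesis on $\rho(\Hh)$ entered only in the first sentence of
the proof, but it cannot be omitted.

\begin{example}
On $\RR^2$ with coordinates $(s,t)$, put $\mu=e^st^3$ and
$\rho(g,h)=g(\partial_s+ds)+h\,d\mu$, where $\Aa=\RR^2$ has bracket
$[(g,h),(g',h')]=(0,gh')$. This extends translation in $s$. Since
$\partial_s$ and $\ker d\mu$ span every tangent space, the whole plane is a
leaf. The pairing on $K$ is nondegenerate everywhere, so $R=0$. Hence
$K^\perp/R$ has rank $2$ where $t\neq0$ and rank $3$ where $t=0$.
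\end{example}

\section{Reduction of Dirac structures}\label{four}

A \emph{Dirac structure} is a subbundle $D=D^\perp$ of $E$ such that
$\Gamma(D)$ is closed under the bracket. On any subbundle with $D=D^\perp$,
the expression
\[
T(e_1,e_2,e_3)=\IP{[e_1,e_2],e_3}
\]
is skew-symmetric by C4) and C5), hence tensorial, and it vanishes exactly
when $D$ is a Dirac structure.

For the rest of the paper we keep the hypotheses of Theorem~\ref{main},
assume~\eqref{eq:ex}, and regard $K$, $K^\perp$ and $R$ as subbundles of
$E|_P$. Let $N=K\cap T^*M=\rho(\Hh)|_P$ and, following~\cite{BCG}, let
$\widetilde K=K\cap(K^\perp+T^*M)$. Then $\widetilde K^\perp=K^\perp+N$,
while~\eqref{eq:ex} gives $\widetilde K=R+N$. So $\widetilde K$ is
isotropic and $\widetilde K^\perp/\widetilde K=K^\perp/R$. For an invariant
Dirac structure $D$, set
\[
D_{red}=\left.\frac{D\cap\widetilde K^\perp+\widetilde K}{\widetilde K}
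\right/G\ \subset E_{red}.
\]
The orthogonal of the numerator is
$(D+\widetilde K)\cap\widetilde K^\perp$, which is the numerator again, so
$D_{red}=D_{red}^\perp$. The density argument in the next proof is the one
used in~\cite{BCG}.

\begin{theo}[{\cite[Theorem~4.2]{BCG}}]\label{dirac}
If $D$ is an invariant Dirac structure and $D_{red}$ is a smooth subbundle,
then $D_{red}$ is a Dirac structure. The same holds for complex Dirac
structures in $E\otimes\CC$.
\end{theo}

\begin{proof}
The bundle $D_{red}$ is the image of
\[
Z=\{(u,\xi)\in K^\perp\oplus N:\ u+\xi\in D\}/G
\]
under the map sending $(u,\xi)$ to the class of $u$. Being the kernel of a
bundle map, $Z$ has locally constant rank on a dense open subset of
$M_{red}$. By continuity it is enough to show that $T$ vanishes on
$D_{red}$ there. On that subset, any three local sections of $D_{red}$ lift
to sections $(u_i,\xi_i)$ of $Z$. Each $u_i+\xi_i$ is locally the
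restriction of a section of $D$, so~\eqref{eq:nat} gives
\[
T(\hat u_1+\hat\xi_1,\hat u_2+\hat\xi_2,\hat u_3+\hat\xi_3)=0.
\]
By~\eqref{eq:H} and the usual formulas for $\mathcal L$ and $d$, the
function $T(X_1+\eta_1,X_2+\eta_2,X_3+\eta_3)$ depends on the 1-forms only
through the functions $\eta_i(X_j)$ and $\eta_i([X_j,X_l])$. In our case
$X_j=\pi(\hat u_j)$ and $[X_j,X_l]=\pi[\hat u_j,\hat u_l]$. By step (a)
these lie in $\pi(K^\perp)$, which $N$ annihilates. So the $\hat\xi_i$ may
be dropped, and $T(\hat u_1,\hat u_2,\hat u_3)=0$. The argument is
unchanged over $\CC$.
\end{proof}

\section{Reduction of generalized complex structures}\label{five}

A \emph{generalized complex structure} is an orthogonal endomorphism $\J$
of $E$ with $\J^2=-1$ whose $+i$-eigenbundle $L$ is a complex Dirac
structure. We say that an invariant $\J$ \emph{reduces} if $L_{red}$ is the
$+i$-eigenbundle of a generalized complex structure on $E_{red}$. As
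in~\cite{SX,Zam}, it is convenient to push down the endomorphism itself.

\begin{lemma}\label{W}
Let $\J$ be an invariant generalized complex structure. Let
$W\subset K^\perp$ be an invariant subbundle with $W+R=K^\perp$, and
suppose that $\J$ preserves $W$ and $W\cap R$. Then $\J$ reduces to the
endomorphism it induces on $E_{red}=\big(W/(W\cap R)\big)/G$.
\end{lemma}

\begin{proof}
The induced endomorphism is smooth and orthogonal, with square $-1$. Its
$+i$-eigenbundle is the image of $L\cap(W\otimes\CC)$, so it is contained
in $L_{red}$. Both have half the rank of $E_{red}\otimes\CC$, so they are
equal. Thus $L_{red}$ is smooth, and Theorem~\ref{dirac} applies.
\end{proof}

\begin{theo}[{\cite[Theorem~5.2 and Proposition~5.4]{BCG}}]\label{gc}
An invariant generalized complex structure $\J$ reduces in each of the
following cases:
\begin{itemize}
\item[i)] $\J K=K$;
\item[ii)] $K$ is isotropic and $K\cap(\J K)^\perp=0$.
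\end{itemize}
\end{theo}

\begin{proof}
In case i), apply Lemma~\ref{W} with $W=K^\perp$. In case ii), take
$W=(K+\J K)^\perp$, which is preserved by $G$ and $\J$. It meets $R=K$
trivially and has codimension at most $\operatorname{rank}K$ in $K^\perp$.
Hence $K^\perp=K\oplus W$, so $W$ is a subbundle and the lemma applies
again.
\end{proof}

\section{Generalized K\"ahler reduction}\label{six}

Two commuting generalized complex structures form a \emph{generalized
K\"ahler structure} when $\IP{\J_1\J_2v,v}>0$ for all nonzero $v\in E$. The
complement to $K$ chosen in~\cite{BCG} serves as $W$ for both structures at
once.

\begin{theo}[{\cite[Theorem~6.1]{BCG}}]
Let $(\J_1,\J_2)$ be an invariant generalized K\"ahler structure. If $K$ is
isotropic and $\J_1K=K$ along $P$, then $\J_1$ and $\J_2$ reduce, and their
reductions form a generalized K\"ahler structure on $E_{red}$.
\end{theo}

\begin{proof}
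Since $\J_2K=\J_1\J_2K$, positivity gives $K\cap(\J_2K)^\perp=0$. As in the
proof of Theorem~\ref{gc}, $W=(K+\J_2K)^\perp$ is then an invariant
complement to $K$ in $K^\perp$. Both $\J_1$ and $\J_2$ preserve it, so by
Lemma~\ref{W} they reduce to their restrictions to $W/G\cong E_{red}$.
These restrictions still commute and satisfy the positivity condition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} D.~Baraglia and P.~Hekmati,
\emph{Transitive Courant algebroids, string structures and T-duality},
arXiv:1308.5159.

\bibitem{BC} H.~Bursztyn and P.~H.~Carvalho,
\emph{Homological reduction of Courant algebroids}, arXiv:2610.19170.

\bibitem{BCMZ} H.~Bursztyn, A.~S.~Cattaneo, R.~A.~Mehta and M.~Zambon,
\emph{Graded geometry and generalized reduction}, arXiv:2306.01508.

\bibitem{BCG} H.~Bursztyn, G.~R.~Cavalcanti and M.~Gualtieri,
\emph{Reduction of Courant algebroids and generalized complex structures},
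Adv. Math. \textbf{211} (2007), 726--765; arXiv:math/0509640.

\bibitem{Cav} G.~R.~Cavalcanti,
\emph{Reduction of metric structures on Courant algebroids},
arXiv:1203.0497.

\bibitem{LM} D.~Li-Bland and E.~Meinrenken,
\emph{Courant algebroids and Poisson geometry},
Int. Math. Res. Not. (2009), 2106--2145; arXiv:0811.4554.

\bibitem{LWX} Z.-J.~Liu, A.~Weinstein and P.~Xu,
\emph{Manin triples for Lie bialgebroids},
J. Differential Geom. \textbf{45} (1997), 547--574.

\bibitem{MW} J.~Marsden and A.~Weinstein,
\emph{Reduction of symplectic manifolds with symmetry},
Rep. Math. Phys. \textbf{5} (1974), 121--130.

\bibitem{Sev} P.~\v{S}evera,
\emph{Poisson--Lie T-duality and Courant algebroids},
Lett. Math. Phys. \textbf{105} (2015), 1689--1701; arXiv:1502.04517.

\bibitem{SX} M.~Sti\'enon and P.~Xu,
\emph{Reduction of generalized complex structures},
J. Geom. Phys. \textbf{58} (2008), 105--121.

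\bibitem{Vys} J.~Vysok\'y,
\emph{Hitchhiker's guide to Courant algebroid relations},
arXiv:1910.05347.

\bibitem{Zam} M.~Zambon,
\emph{Reduction of branes in generalized complex geometry},
J. Symplectic Geom. \textbf{6} (2008), 353--378; arXiv:math/0701740.

\end{thebibliography}

\end{document}
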